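\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newcommand{\ee}{\varepsilon}
\newcommand{\he}{\widehat{\varepsilon}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\sym}{\mathrm{sym}}

\begin{document}

\title[Local limits of Eulerian orientations]{Local limits of Eulerian orientations for Benjamini--Schramm convergent graph sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ee(G)$ be the number of Eulerian orientations of a graph $G$ with $v(G)$ vertices. Bencs, Borb\'enyi and Csikv\'ari proved that $\frac{1}{v(G_n)}\ln\ee(G_n)$ converges along Benjamini--Schramm convergent sequences of Eulerian graphs of bounded degree. We prove that the uniformly random Eulerian orientation itself converges locally, with no assumption on the degrees. We also remove the degree bound from their theorem, and show that for bounded average degree the $r$-balls determine $\frac1{v(G)}\ln\ee(G)$ up to an error of the optimal order $1/r$.
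\end{abstract}

\maketitle

\section{Eulerian orientations}

An orientation of a graph is \emph{Eulerian} if each vertex has as many incoming as outgoing edges. Such an orientation exists precisely when all degrees are even, and we then call the graph Eulerian, connected or not. Graphs are simple unless we call them multigraphs. We write $v(G)$, $e(G)$ and $\ee(G)$ for the numbers of vertices, edges and Eulerian orientations, and $\mu_G$ for the uniform measure on these orientations. In statistical physics $\mu_G$ is the ice model, and $\frac1{v(G)}\ln\ee(G)$ is its residual entropy. Pauling \cite{Pau} approximated $\ee(G)$ by
$$\he(G)=\prod_{v\in V(G)}2^{-d(v)/2}\binom{d(v)}{d(v)/2}.$$
This is always a lower bound \cite{LW,Sch}, and it gives the correct entropy for regular graphs of large girth \cite{LV}. Short cycles increase the count; see \cite{SVY} for recent bounds. Lieb \cite{Lieb} found the entropy of the square lattice, and Baxter \cite{Bax} that of the triangular lattice. These results concern graph sequences that converge in the following sense.

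\begin{Def}
Let $B_r(v)$ be the ball of radius $r$ rooted at $v$, with each vertex labelled by its degree in the whole graph. Let $L$ be a distribution on connected, locally finite rooted graphs $(G,o)$. Finite graphs $G_n$ \emph{Benjamini--Schramm converge} to $L$ if, for every $r$, the law of the $r$-ball at a uniform vertex $o_n$ of $G_n$ converges to the law of $B_r(o)$ under $L$. We do not require a uniform bound on the degrees.
\end{Def}

Using a Lee--Yang-type theorem, Bencs, Borb\'enyi and Csikv\'ari proved the following.

\begin{Th}[\cite{BBC}]\label{th:BBC}
If $(G_n)_n$ is a Benjamini--Schramm convergent sequence of Eulerian graphs with uniformly bounded degrees, then $\frac1{v(G_n)}\ln\ee(G_n)$ converges.
\end{Th}

Convergence of the entropy does not imply convergence of correlations, since several phases might have the same entropy. Our main theorem says that the measures converge too. Consider triples $(G,o,\mu)$, where $\mu$ is a law on the orientations of $G$. A sequence of triples converges if, for every $r$, the $r$-balls are eventually isomorphic and the marginals on them converge.

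\begin{Th}\label{th:main}
Let $(G_n)_n$ be any sequence of Eulerian graphs that Benjamini--Schramm converges to $L$. For $L$-almost every $G$ there is a law $\mu_G$ on the Eulerian orientations of $G$ such that
$$(G_n,o_n,\mu_{G_n})\longrightarrow(G,o,\mu_G)\qquad\text{in distribution}.$$
The map $G\mapsto\mu_G$ is measurable, commutes with isomorphisms, and depends only on $L$.
\end{Th}

For example, all correlation functions of the ice model on the tori $(\mathbb Z/n\mathbb Z)^d$ converge. Every other Eulerian approximation of $\mathbb Z^d$ has the same limiting correlations around all but a vanishing fraction of its vertices. In the plane such questions can be studied through height functions \cite{She}. We are not aware of an earlier proof for $\mathbb Z^3$ or for the diamond lattice. A result of the same type for the Ising model on locally tree-like regular graphs is due to Montanari, Mossel and Sly \cite{MMS}.

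Our second theorem makes Theorem~\ref{th:BBC} quantitative and frees it from the degree bound. Put $Z(G)=\ee(G)/\he(G)$.

\begin{Th}\label{th:count}
There is an absolute constant $C$ such that for each $r\ge2$ there are explicit functions $\phi_r,\psi_r$ of rooted $r$-balls, with $\psi_r$ bounded, for which every Eulerian graph $G$ satisfies
\begin{align}
\Big|\ln Z(G)-\sum_{v}\phi_r(B_r(v))\Big|&\le\frac{32\,e(G)}{r},\label{eq:a}\\
\Big|\ln Z(G)-\sum_{v}\psi_r(B_r(v))\Big|&\le C\,v(G)\frac{(\ln r)^{3/2}}{\sqrt r}.\label{eq:b}
\end{align}
\end{Th}

The order $1/r$ in \eqref{eq:a} cannot be improved: all cycles of length at least $2r+2$ have the same $r$-balls, and $Z=2$ for each of them.

\begin{Cor}\label{cor}
\textup{(i)} For every Benjamini--Schramm convergent sequence of Eulerian graphs, $\frac1{v(G_n)}\ln Z(G_n)$ converges. The sequence $\frac1{v(G_n)}\ln\ee(G_n)$ has a finite limit if and only if $e(G_n)/v(G_n)$ does.

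\textup{(ii)} If an Eulerian graph $G$ has no isolated vertices and $h$ is the harmonic mean of its degrees, then $0\le\frac1{v(G)}\ln Z(G)=O(h^{-1/3}\ln h)$.
\end{Cor}

Part (ii) proves Conjecture~2.2 of Isaev, McKay and Zhang \cite{IMZ}. For regular graphs this conjecture was proved in \cite{HIMZ} under conditions on short circuits, and a solution of the whole regular case is reported in \cite[Section~E.3]{Li}.

\section{Proof strategy and preliminaries}

We soften the model by cutting a sparse random set of edges. This changes the entropy very little and makes the correlations decay, which gives Theorem~\ref{th:count}. For Theorem~\ref{th:main} we must also show that a small change of entropy cannot change the local statistics, except by reversing all arrows. We take samples from two competing phases and exchange them along the trails on which they differ. An entropy argument shows that, on each independent piece of the graph, a single infinite trail carries the difference between the phases. Reversing a long segment of this trail then changes the phase at bounded cost, which is impossible unless the phases have the same even correlations.

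Several ingredients have a history. Disagreement paths were used for the monomer--dimer model by van den Berg \cite{vdB}. Swapping along infinite clusters or paths is due to Sheffield \cite{She} and to Chandgotia, Sheffield and Wolfram \cite{CSW}. Our pure states are a version of the pinning lemma \cite{Mon}, and are related to Pinsker factors of sofic actions \cite{Hay}. Lemma~\ref{lem:gibbs} is a Lanford--Ruelle theorem \cite{LR}. The counting of trails in Section~\ref{sec:trails} is in the spirit of \cite{HIMZ}.

\subsection{Pairings and cut edges}
Let $G=(V,E)$ be a finite Eulerian multigraph, and regard each edge as two half-edges. A \emph{configuration} $\sigma$ gives each half-edge a sign, with $+1$ meaning outgoing, so that the signs sum to zero at every vertex. An edge is \emph{consistent} if its halves have opposite signs. For a set $S\subseteq E$ of \emph{cut} edges, let $\Omega_S$ be the set of configurations that are consistent outside $S$, and let $\mu_S$ be uniform on $\Omega_S$. Thus $\mu_\emptyset=\mu_G$.

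A \emph{pairing} $P$ is a perfect matching of the half-edges at each vertex. It is \emph{compatible} with $\sigma$ if matched half-edges have opposite signs. It splits the edges into closed trails. Let $c_S(P)$ count those that avoid $S$, and put $c=c_\emptyset$. Cutting $S$ leaves these trails and $|S|$ open ones, each with two possible directions. Counting compatible pairs in two ways gives
\begin{equation}\label{eq:pair}
|\Omega_S|\prod_v(d(v)/2)!=\sum_P2^{c_S(P)+|S|}.
\end{equation}
For $S=\emptyset$ this is the classical circuit partition identity \cite{LW}. Let $Z_S$ be the average of $2^{c_S(P)}$ over all pairings. Then $Z_S=2^{-|S|}|\Omega_S|/\he(G)$, so $Z_\emptyset=Z(G)\ge1$ and $Z_E=1$. If $\sigma\sim\mu_S$ and $P$ is a uniform compatible pairing, then $P$ has the law $\pi_S$ proportional to $2^{c_S}$.

Cutting one more edge at most doubles the number of configurations compatible with any given pairing. In particular,
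\begin{equation}\label{eq:double}
|\Omega_S|\le|\Omega_{S\cup\{e\}}|\le2|\Omega_S|.
\end{equation}
We write $S_s$ for the random set containing each edge independently with probability $s$.

\subsection{Counting trails}\label{sec:trails}
Let $v(T)$ be the number of distinct vertices of a closed trail $T$. In a simple graph, a trail that passes $j$ times through some vertex has $v(T)\ge2j+1$. In a multigraph, call $T$ \emph{thin} if it passes through no vertex more than $v(T)$ times.

\begin{Lemma}\label{lem:cycles}
Fix an Eulerian orientation of a multigraph on $N$ vertices, and choose a uniform compatible pairing. The expected number of trails passing exactly $j$ times through a given vertex is at most $1/j$. The expected number of thin trails with $v(T)\ge k$ is at most $N(2+\ln k)/k$.
\end{Lemma}

\begin{proof}
Given the pairings away from $v$, the pairing at $v$ is a uniform permutation of the $d(v)/2$ excursions from $v$. Its expected number of $j$-cycles is $1/j$ or $0$. For the second claim, let each trail give weight $1/v(T)$ to each of its vertices. A vertex receives expected weight at most $\sum_j\frac1{j\max(j,k)}\le\frac{2+\ln k}k$ from the trails in question.
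\end{proof}

\begin{Lemma}\label{lem:cost}
For an Eulerian graph on $N$ vertices and $0<s\le1$,
$$\ln Z(G)\le\tfrac23N\ln2\qquad\text{and}\qquad\ln Z(G)-\EE\ln Z_{S_s}\le N\sqrt s\,\big(3+\ln\tfrac1s\big).$$
\end{Lemma}

\begin{proof}
Since $Z_S/Z_\emptyset=\EE_{\pi_\emptyset}2^{c_S-c}$, Jensen's inequality gives $\ln(Z_\emptyset/Z_S)\le\ln2\cdot\EE_{\pi_\emptyset}(c-c_S)$. We use the same weights as above. For $S=E$ we get $\EE_{\pi_\emptyset}c\le N\sum_j\frac1{j(2j+1)}<\frac23N$.

The set $S_s$ meets $T$ with probability at most $\min(1,s\,v(T)^2)$. If $T$ passes $j$ times through a vertex, this quantity divided by $v(T)$ is at most $\min(1/j,\sqrt s)$. Finally, $\sum_j\frac1j\min(1/j,\sqrt s)\le\sqrt s(3+\ln\frac1s)$.
\end{proof}

\subsection{Swapping two configurations}\label{sec:swap}
For configurations $\sigma,\sigma'$, let $\Sigma=\sigma+\sigma'$, and let $D$ be the set of half-edges where they differ. At each vertex, $\sigma$ takes both signs equally often on $D$. An \emph{admissible matching} $Q$ matches the positive half-edges of $D$ to the negative ones at each vertex. The number of choices depends only on $\Sigma$. The matching splits $D$ into trails, which we stop at the midpoints of the edges that are cut for $\sigma$ or $\sigma'$. To \emph{swap} along a trail is to exchange $\sigma$ and $\sigma'$ on it. This gives two configurations with the same sum $\Sigma$, for which $Q$ is again admissible.

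\begin{Lemma}\label{lem:local}
Let $J$ be a set of half-edges and $K,F\subseteq E$. Suppose that all endpoints of edges in $F$ are at distance at least $k$ from the vertices carrying $J$. Then, with $S=S_s$,
$$\EE\,\TV\big(\mu_{S\cup K}|_J,\ \mu_{S\cup K\cup F}|_J\big)\le2|J|(1-s/4)^k.$$
\end{Lemma}

\begin{proof}
Given $S$, take independent samples $\sigma,\sigma'$ of the two measures and a uniform admissible $Q$. On the event that no trail through $J$ reaches $F$, swapping along all trails through $J$ is a probability-preserving involution that exchanges $\sigma_J$ and $\sigma'_J$. So it suffices to bound the probability of the complementary event. On that event, one of the $2|J|$ walks that follow a trail from a half-edge of $J$, in either direction, crosses $k$ distinct edges.

Let $A$ be the event that such a walk begins with a prescribed sequence of half-edges, ending at the midpoint of an edge $f\notin K\cup F$ not met before. Fix $S\setminus\{f\}$. A triple $(\sigma,\sigma',Q)$ that realizes $A$ when $f\notin S$ also realizes it when $f\in S$. By \eqref{eq:double}, its probability decreases by a factor of at most $4$. Hence $\PP(A,\,f\in S)\ge\frac s4\PP(A)$. The walk therefore stops at each new edge with conditional probability at least $s/4$.
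\end{proof}

\section{Proof of Theorem~\ref{th:count} and Corollary~\ref{cor}}

Let $N=v(G)$. For an edge $e$ put
$$x_e(S)=\ln\frac{Z_{S\setminus\{e\}}}{Z_{S\cup\{e\}}}=\ln\big(2\mu_{S\cup\{e\}}(e\text{ is consistent})\big)\in[0,\ln2].$$
Differentiating the polynomial $s\mapsto\EE\ln Z_{S_s}$ gives
\begin{equation}\label{eq:int}
\EE\ln Z_{S_t}=\sum_e\int_t^1\EE\,x_e(S_s)\,ds.
\end{equation}
Let $F_e$ consist of the edges with both ends at distance at least $r-1$ from the ends of $e$, and put $y_e(s)=\EE\,x_e(S_s\cup F_e)$. This is determined by the $r$-ball around either end of $e$. The probabilities defining $x_e$ are at least $1/2$, so Lemma~\ref{lem:local} gives
\begin{equation}\label{eq:xy}
|\EE\,x_e(S_s)-y_e(s)|\le8(1-s/4)^{r-1}.
\end{equation}
Taking $t=0$ and $\phi_r(B_r(v))=\frac12\sum_{e\ni v}\int_0^1y_e(s)\,ds$ proves \eqref{eq:a}.

For \eqref{eq:b} we need to discard the edges between vertices of large degree. We claim that for every $U\subseteq V$,
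\begin{equation}\label{eq:heavy}
\sum_{e\subseteq U}\EE\,x_e(S_s)\le\frac1{s^2}\sum_{u\in U}\frac1{d(u)+1}.
\end{equation}
Fix $S$, and let $k_u$ be the number of cut half-edges at $u$. For $e=uv\in S$ we have $x_e(S)=\ln(1+p_e)$, where $p_e$ is the $\pi_S$-probability that the halves of $e$ are the ends of one open trail. Let $n_{uv}$ be the expected number of open trails with one end at $u$ and the other at $v$. The law $\pi_S$ is invariant under permuting the cut half-edges at any vertex, so $p_e=n_{uv}/(k_uk_v)$. Also $\sum_vn_{uv}\le k_u$. As $G$ is simple,
$$\sum_{e\in S,\ e\subseteq U}x_e(S)\le\sum_{uv\in S,\ u,v\in U}\frac{n_{uv}}2\Big(\frac1{k_u^2}+\frac1{k_v^2}\Big)\le\sum_{u\in U}\frac1{k_u+1}.$$
For $S=S_s$ we have $\EE\frac1{k_u+1}\le\frac1{s(d(u)+1)}$, and $x_e(S)$ is independent of the event $e\in S$. This proves \eqref{eq:heavy}.

Now let $t=\min(1,12\ln r/r)$ and $U=\{u:d(u)>r^2\}$. For each edge $e\not\subseteq U$, divide $\int_t^1y_e(s)\,ds$ equally among its endpoints outside $U$. Let $\psi_r(B_r(v))$ be the total received by $v$; it is at most $r^2$. There are at most $r^2N$ such edges. By Lemma~\ref{lem:cost} and \eqref{eq:int}--\eqref{eq:heavy}, the left side of \eqref{eq:b} is at most
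$$N\sqrt t\,\big(3+\ln\tfrac1t\big)+\frac N{tr^2}+r^2N\int_t^18(1-s/4)^{r-1}ds.$$
The last term is at most $32N/r^2$, and \eqref{eq:b} follows.\qed

\begin{proof}[Proof of Corollary~\ref{cor}]
The averages of $\psi_r$ converge along the sequence, so \eqref{eq:b} gives the first assertion. Write
\begin{equation}\label{eq:g}
\ln\he(G)=e(G)\ln2-\sum_vg(d(v)),\qquad g(d)=\ln\Big(2^d\Big/\binom d{d/2}\Big)\in[0,\ln(d+1)].
\end{equation}
By concavity of the logarithm, either of the two finite limits in (i) forces the average degree to be bounded. Then $g(d(o_n))$ is uniformly integrable, so its mean converges. This proves (i).

Lemma~\ref{lem:cost}, \eqref{eq:int} and \eqref{eq:heavy} with $U=V$ give $\frac1N\ln Z(G)\le\sqrt t(3+\ln\frac1t)+\frac1{th}$. Take $t=h^{-2/3}$ to get (ii).
\end{proof}

\section{Proof of Theorem~\ref{th:main}}

\subsection{Optimal sequences}
Write $N=v(G_n)$. Fix a non-principal ultrafilter. In this section all limits in $n$, including those implicit in $o(N)$, are taken along it. When an estimate holds for every fixed value of a parameter, a diagonal argument lets the parameter vary slowly with $n$. We usually omit the index $n$ from random variables. Entropy and mutual information are denoted by $H$ and $I$.

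Number the half-edges at each vertex, so that rooted graphs have no automorphisms. We treat a law on configurations as a marking of the graph, the mark of a vertex being the list of marginals on the balls around it. For a given ball the marginals range over a compact set. So the marked graphs converge in distribution, and the limit satisfies the \emph{mass transport principle} \cite{AL}: for any nonnegative measurable isomorphism-invariant transport, the expected masses sent and received by the root are equal. By tightness, a set of $o(N)$ vertices misses $B_r(o_n)$ with probability tending to $1$.

A \emph{window} is a finite connected vertex set $\Lambda$, and its \emph{size} is the sum of its degrees. Let $\mathcal W_M$ be the set of windows of size at most $M$. Each vertex lies in $O_M(1)$ of these, and $B_r(o_n)\in\mathcal W_M$ with probability close to $1$ if $M$ is large. We write $\sigma_\Lambda$ and $P_\Lambda$ for restrictions to the half-edges at $\Lambda$. Relative entropy with respect to a product measure is superadditive, so Pinsker's inequality gives the following.
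\begin{itemize}
\item[(S)] If a law has relative entropy $o(N)$ with respect to a product measure over the vertices, then the total variation distances of their marginals on the windows in $\mathcal W_M$ sum to $o(N)$.
\end{itemize}

For a law $\nu$ on Eulerian orientations, let $\bar\nu$ be its image under reversing all edges, and put $\nu^\sym=\frac12(\nu+\bar\nu)$. Let $\nu^P$ be the law of a uniform pairing compatible with $\sigma\sim\nu$. Choosing a reference half of each edge, we speak of the \emph{even} and \emph{odd moments} $\EE\prod_{e\in F}\sigma_e$, according to the parity of $|F|$.

\begin{Lemma}\label{lem:moments}
On a connected locally finite graph, $\nu^P$ determines the even moments of $\nu$, and hence $\nu^\sym$.
\end{Lemma}

\begin{proof}
Let $J$ be a finite set of disjoint pairs of half-edges, each pair at a common vertex. Then $\PP(J\subseteq P\mid\sigma)$ is a positive constant, depending only on $J$ and the degrees, times $\prod_{\{h,h'\}\in J}(1-\sigma_h\sigma_{h'})$. By induction on $|J|$, the law $\nu^P$ determines $\EE\prod_{\{h,h'\}\in J}\sigma_h\sigma_{h'}$.

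Given an even set $F$ of edges, subdivide every edge once. Take a finite subgraph whose vertices of odd degree are the midpoints of $F$. Its edges are half-edges of the original graph, and they can be paired at each original vertex to form a set $J$. The corresponding product is $\pm\prod_{e\in F}\sigma_e$, with a sign independent of $\sigma$.
\end{proof}

A sequence of random Eulerian orientations $\sigma$ of $G_n$ is \emph{optimal} if $H(\sigma)\ge\ln\ee(G_n)-o(N)$.

\begin{Prop}\label{prop}
If $\sigma$ is optimal and has law $\nu_n$, then for every $r$,
$$\EE\,\TV\big(\nu_n^\sym|_{B_r(o_n)},\ \mu_{G_n}|_{B_r(o_n)}\big)\to0.$$
\end{Prop}

\begin{proof}[Proof of Theorem~\ref{th:main}, assuming Proposition~\ref{prop}]
Let $\pi^s=\EE\,\pi_{S_s}$. Since $c_S\le c$, the relative entropy of $\pi_S$ with respect to $\pi_\emptyset$ is at most $\ln(Z_\emptyset/Z_S)$. By convexity and Lemma~\ref{lem:cost}, that of $\pi^{s_n}$ is $o(N)$ whenever $s_n\to0$.

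Take $P\sim\pi^{s_n}$, and direct its closed trails in the uncut graph independently at random to get $\sigma$. The pair $(\sigma,P)$ has relative entropy $o(N)$ with respect to the uniform law on compatible pairs. By the chain rule, $\sigma$ is optimal, and (S) applies to the conditional law of $P$ given $\sigma$. Proposition~\ref{prop} now shows that $\pi^{s_n}$ and $\pi_\emptyset$ asymptotically agree on $B_r(o_n)$. As $s_n\to0$ was arbitrary,
$$\lim_{s\to0}\lim_n\EE\,\TV\big(\pi^s|_{B_r(o_n)},\ \pi_\emptyset|_{B_r(o_n)}\big)=0.$$

Let $\pi^{s,k}$ be the marginal of $\pi^s$ on $B_r(o)$ when all edges at distance at least $k$ from $B_r(o)$ are also cut. It is a function of $B_{r+k}(o)$. By Lemma~\ref{lem:local}, the limit $(G,o,\mu)$ of $(G_n,o_n,\mu_{G_n})$ satisfies
$$\lim_{s\to0}\limsup_{k\to\infty}\EE\,\TV\big(\mu^P|_{B_r(o)},\ \pi^{s,k}\big)=0.$$
This determines $\mu^P$ as a function of $G$, without reference to the sequence, the numbering or the ultrafilter. Since $\mu=\mu^\sym$, Lemma~\ref{lem:moments} determines $\mu$. The limit is the same for every ultrafilter, so the sequence converges.
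\end{proof}

The rest of the section proves Proposition~\ref{prop}.

\subsection{Pure states}
An \emph{environment} is a finite-valued random variable $\cE$ on which we condition. A sequence of random configurations $\sigma$ is \emph{pure given $\cE$} if, for every $M$ and every sequence of jointly distributed finite-valued variables $W$,
$$I(\sigma;W\mid\cE)=o(N)\quad\Longrightarrow\quad\sum_{\Lambda\in\mathcal W_M}I(\sigma_\Lambda;W\mid\cE)=o(N).$$

\begin{Lemma}\label{lem:pure}
For any $\sigma$ and $\cE$ there is a $W$ with $I(\sigma;W\mid\cE)=o(N)$ such that $\sigma$ is pure given $(\cE,W)$.
\end{Lemma}

\begin{proof}
For sequences $W$ with $I(\sigma;W\mid\cE)=o(N)$, consider
$$\sum_Ma_M\lim_n\frac1N\sum_{\Lambda\in\mathcal W_M}H(\sigma_\Lambda\mid\cE,W),$$
where the $a_M>0$ decrease fast enough to make the series bounded. Take a minimizing sequence $W^1,W^2,\dots$, realized as conditionally independent given $(\cE,\sigma)$. Then $I(\sigma;W^1,\dots,W^k\mid\cE)\le\sum_{i\le k}I(\sigma;W^i\mid\cE)$. So $W=(W^1,\dots,W^{k_n})$, with $k_n\to\infty$ slowly, is a minimizer. A variable violating purity could be adjoined to $W$ to lower the minimum.
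\end{proof}

Let $\sigma$ be optimal, and let $\sigma'$ be an independent uniform Eulerian orientation. Apply Lemma~\ref{lem:pure} to each separately, and let $\cE$ be the pair of the resulting variables. Given $\cE$, the orientations are independent and pure, and both have conditional entropy $\ln\ee(G_n)-o(N)$. Their conditional laws converge, together with the graph, to a random quadruple $(G,o,\nu,\nu')$. By convexity of total variation distance, it is enough to prove
\begin{equation}\label{eq:goal}
\nu^\sym=(\nu')^\sym\qquad\text{almost surely}.
\end{equation}
Each lemma below about $\nu$ holds equally for $\nu'$.

The pair $(\sigma,\sigma')$ is also pure given $\cE$. Indeed,
$$I(\sigma_\Lambda,\sigma'_\Lambda;W\mid\cE)\le I(\sigma'_\Lambda;W\mid\cE)+I(\sigma_\Lambda;W,\sigma'\mid\cE),$$
and $I(\sigma;W,\sigma'\mid\cE)\le I(\sigma,\sigma';W\mid\cE)$ by conditional independence.

Call a law on $G$ \emph{mixing} if, for every window $\Lambda$, every $M$ and every $a>0$, only finitely many $\Lambda'\in\mathcal W_M$ have mutual information more than $a$ with $\Lambda$.

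\begin{Lemma}\label{lem:mix}
Almost surely $\nu$ is mixing.
\end{Lemma}

\begin{proof}
Otherwise there are $r,M,a$ such that, with positive probability, $B_r(o)\in\mathcal W_M$ has information more than $a$ with infinitely many windows in $\mathcal W_M$. In $G_n$, select each window of $\mathcal W_M$ independently with probability $\delta$. Let $W$ record the selection and the values of $\sigma$ on the selected windows. Then $I(\sigma;W\mid\cE)=O_M(\delta N)$. For every fixed $\delta$, a positive fraction of the roots, not depending on $\delta$, have one of their informative windows selected. So $\lim_n\frac1N\sum_{\Lambda\in\mathcal W_M}I(\sigma_\Lambda;W\mid\cE)$ is bounded below independently of $\delta$. Letting $\delta\to0$ slowly contradicts purity.
\end{proof}

Mixing passes to $\nu\otimes\nu'$, and to laws obtained by processing each vertex separately with independent randomness, such as $\nu^P$. Suppose that $f_1,f_2,\dots$ are uniformly bounded and depend on distinct windows in $\mathcal W_M$. Under a mixing law we can pass to a subsequence with $|\mathrm{Cov}(f_i,f_j)|\le2^{-j}$ for $i<j$, and then
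\begin{equation}\label{eq:lln}
\frac1k\sum_{i\le k}(f_i-\EE f_i)\to0\qquad\text{almost surely}.
\end{equation}
Applying this to two laws at once gives the following.
\begin{itemize}
\item[(T)] If two mixing laws are at total variation distance at least $a>0$ on infinitely many windows in $\mathcal W_M$, then they are mutually singular. They are separated by an event that is unaffected by finite changes.
\end{itemize}

\subsection{The Gibbs property}
Let $\Lambda$ be a finite vertex set of $G$, and fix the pairings outside $\Lambda$. Follow the trail from each half-edge at $\Lambda$, starting along its edge. If it returns to $\Lambda$, join this half-edge to the one at which it first arrives. An even number of half-edges remain; join these arbitrarily into a set $S$ of cut edges. This defines an Eulerian multigraph $\Gamma$ on $\Lambda$.

\begin{Lemma}\label{lem:gibbs}
Almost surely the following holds for every finite $\Lambda$. Let $\sigma\sim\nu^\sym$, and let $P$ be a uniform compatible pairing. Given the pairings outside $\Lambda$, the pair $(\sigma_\Lambda,P_\Lambda)$ is uniform among the compatible pairs with $\sigma_\Lambda\in\Omega_S(\Gamma)$.
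\end{Lemma}

\begin{proof}
We first show that the conditional law of $P_\Lambda$ is proportional to $2^{c_\Lambda}$, where $c_\Lambda$ counts the finite closed trails meeting $\Lambda$. It suffices to treat $\Lambda=B_r(o)$.

In $G_n$, let $P$ be a uniform pairing compatible with $\sigma$. By \eqref{eq:pair}, the functional $\Phi(P)=H(P\mid\cE)+\ln2\cdot\EE\,c(P)$ is at most $\ln\big(\ee(G_n)\prod_v(d(v)/2)!\big)$ for every random pairing. Our $P$ attains this up to $o(N)$, because $\Phi(P)\ge H(\sigma,P\mid\cE)$.

Fix $R>r$, and let $c_{u,R}$ count the closed trails that meet $B_r(u)$ and stay in $B_R(u)$. Let $\kappa_{u,R}$ be the law on the pairings in $B_r(u)$ proportional to $2^{c_{u,R}}$, given those in $B_R(u)\setminus B_r(u)$. Let $K_{u,R}$ be the expected relative entropy of the actual conditional law, given $\cE$ and this annulus, with respect to $\kappa_{u,R}$.

Take a set $U$ of vertices with disjoint $R$-balls, and resample in each $B_r(u)$, $u\in U$, according to $\kappa_{u,R}$. By subadditivity of conditional entropy, this increases $\Phi$ by at least $\sum_{u\in U}K_{u,R}-\ln2\cdot\EE\,\ell$. Here $\ell$ counts the trails of the original $P$ that meet some $B_r(u)$ and leave $B_R(u)$. Thus $\sum_{u\in U}K_{u,R}\le\ln2\cdot\EE\,\ell+o(N)$. By Lemma~\ref{lem:cycles}, trails with at least $k$ vertices contribute at most $N(2+\ln k)/k$ to $\EE\,\ell$. The other trails are visible locally.

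The vertices with $B_r(u)\in\mathcal W_{M_0}$ and $B_R(u)\in\mathcal W_M$ split into $O_M(1)$ such sets $U$. Sum over these sets, and let $n$, $k$ and $M$ tend to infinity in this order. In the limit graph we obtain
$$\EE\big[K_{o,R};\,\Lambda\in\mathcal W_{M_0}\big]\le\ln2\cdot\EE\big[c_\Lambda-c_{o,R};\,\Lambda\in\mathcal W_{M_0}\big].$$
The right side tends to $0$ as $R\to\infty$. Pinsker's inequality and martingale convergence give the claimed conditional law.

Now direct the finite and infinite trails of $P\sim\nu^P$ by independent fair coins, obtaining $\hat\sigma$. Exactly $c_\Lambda+|S|$ trails meet $\Lambda$. So, given the outside pairings, $(\hat\sigma_\Lambda,P_\Lambda)$ has the uniform law in the statement. As this holds for all $\Lambda$, the pairing $P$ is uniform compatible given $\hat\sigma$. The law of $\hat\sigma$ is invariant under reversal, so it equals $\nu^\sym$ by Lemma~\ref{lem:moments}.
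\end{proof}

If $G$ is finite, then $\Lambda=V(G)$ gives \eqref{eq:goal}. From now on we work on the event that $G$ is infinite.

\subsection{Blocks}
For $A\subseteq E(G)$, write $\sigma_A$ and $\nu_A$ for the restriction and the marginal. Let $b_A(v)$ be the sum of $\sigma$ over the half-edges of $A$ at $v$. Say that $\nu$ \emph{splits along} $A$ if $\nu=\nu_A\otimes\nu_{A^c}$. In that case $b_A(v)=-b_{A^c}(v)$ is almost surely constant. By Lemma~\ref{lem:gibbs}, every pairing at $v$ has positive probability, including one that matches all but at most one of the half-edges of $A$ among themselves. Hence
\begin{equation}\label{eq:flux}
b_A(v)\in\{-1,0,1\}\qquad\text{whenever $\nu$ splits along $A$}.
\end{equation}

Let $\cA$ be the family of sets $A$ along which both $\nu$ and $\nu'$ split, with the same values $b_A(v)$. It is closed under complements and pointwise limits. It is also closed under intersections. Indeed, $A,B\in\cA$ divide the edges into four parts, which are independent under each law. If the two laws give different values of $b_{A\cap B}(v)$, then they disagree at $v$ on all four parts. By parity and \eqref{eq:flux}, all four sums are then $\pm1$. The union of two parts with equal sums contradicts \eqref{eq:flux}.

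We call the atoms of $\cA$ \emph{blocks}. They depend measurably on $(G,\nu,\nu')$, since $\cA$ is defined by closed conditions on finite sets of edges. Both laws are products over the blocks. The blocks partition the half-edges at each vertex into \emph{classes}. By \eqref{eq:flux}, classes of even size have sum zero, and at most two classes at a vertex have odd size.

We next copy the classes to $G_n$. The partition at the root is a measurable function of $(G,o,\nu,\nu')$ with countably many values. So it can be approximated in probability by almost everywhere continuous functions. A diagonal argument gives $\cE$-measurable partitions at the vertices of $G_n$ that converge, jointly with the other marks, to the classes.

Let $X$ be the random set of vertices of $G_n$ at which one of the following fails: $\sigma$ and $\sigma'$ have equal sums on every class; these sums vanish on the even classes; at most two classes are odd. Then $\EE|X|=o(N)$, so $H(X)=o(N)$. At the vertices of $X$ we merge all half-edges into one class.

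\begin{Lemma}\label{lem:few}
The expected total number of classes in $G_n$ is $O(N)$. Consequently, the expected number of blocks meeting the root of $G$ is finite.
\end{Lemma}

\begin{proof}
Split each vertex $v$ into its even classes and the union of its odd classes. Let $k_v$ be the number of pieces and $G'$ the resulting simple graph. It is determined by $(\cE,X)$, and $\sigma$ is an Eulerian orientation of it. By Lemma~\ref{lem:cost},
$$\ln\he(G_n)-o(N)\le H(\sigma\mid\cE,X)\le\EE\ln\ee(G')\le\EE\Big[\ln\he(G')+\tfrac23\ln2\sum_vk_v\Big].$$
For $d\ge2$, the function in \eqref{eq:g} satisfies $g(d)\ge\ln2$ and $g(d)=\frac12\ln d+O(1)$. Comparing $d(v)$ with the degree of its largest piece gives
$$\ln\he(G_n)-\ln\he(G')\ge\sum_v\big((k_v-1)\ln2-\tfrac12\ln k_v-O(1)\big).$$
Together these inequalities yield $\EE\sum_vk_v=O(N)$. There are at most $k_v+1$ classes at $v$. The last assertion follows from Fatou's lemma.
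\end{proof}

This gives a recurrence principle for measurable isomorphism-invariant properties of edges.
\begin{itemize}
\item[(R)] Almost surely, if an infinite block has an edge with a given property, then it has infinitely many. The same holds for $E(G)$ in place of a block.
\end{itemize}
To see this, let each vertex send unit mass for every offending block that it meets, divided equally among the endpoints of the finitely many edges in question. The expected mass sent is finite, but each recipient gets infinite mass. We apply (R) to countably many properties at once.

Call a block $A$ \emph{active} if $\nu_A\ne\nu'_A$.

\begin{Lemma}\label{lem:infinite}
Almost surely every active block is infinite.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:gibbs}, $\nu^\sym$ is invariant under interchanging two orientations of a finite edge set that have the same sums at all vertices. If $\nu\ne\bar\nu$, then (R) and (T) show that $\nu$ is $\nu^\sym$ conditioned on an event unaffected by finite changes. So $\nu$ has the same invariance in either case. For a finite block $A$, both $\nu_A$ and $\nu'_A$ are therefore uniform on the orientations with sums $b_A(v)$.
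\end{proof}

\subsection{Swapping infinite trails}
We need an algebraic fact. Write $\nu*\nu'$ for the law of the sum of independent samples.

\begin{Lemma}\label{lem:factor}
Let $\rho,\rho'$ be laws on the Eulerian orientations of $G$ with $\rho*\rho'=\nu*\nu'$. Then $\rho=\nu'_B\otimes\nu_{B^c}$ and $\rho'=\nu_B\otimes\nu'_{B^c}$ for some $B\in\cA$.
\end{Lemma}

\begin{proof}
On a finite edge set $F$, consider the multi-affine generating polynomials $f_\nu=\EE\prod_{e\in F}z_e^{(1+\sigma_e)/2}$. We have $f_\nu f_{\nu'}=f_\rho f_{\rho'}$. By unique factorization we can write
$$f_\nu=\alpha\beta,\qquad f_{\nu'}=\alpha'\beta',\qquad f_\rho=\alpha\beta',\qquad f_{\rho'}=\alpha'\beta,$$
with all factors equal to $1$ at the all-ones vector. Let $B$ be the set of variables occurring in $\beta$ or $\beta'$. By multi-affinity, none of these occurs in $\alpha$ or $\alpha'$. So $\nu$ and $\nu'$ split along $B$ on $F$, and the stated identities hold on $F$. Compactness gives one set $B$ that works for all $F$. Since $\rho$ is supported on Eulerian orientations, $B\in\cA$.
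\end{proof}

On $G$, take $(\sigma,\sigma')\sim\nu\otimes\nu'$. Let $Q$ be uniform among the admissible matchings that \emph{respect the classes}, meaning that only half-edges of the same class are matched. Each trail of $Q$ lies in one block. For a block $A$, let $\lambda_A$ and $\lambda'_A$ be the laws of $(\sigma_A,\sigma'_A,Q_A)$ and $(\sigma'_A,\sigma_A,Q_A)$.

\begin{Lemma}\label{lem:swap}
Almost surely, for every block $A$, swapping along each trail independently with probability $1/2$ turns $\lambda_A$ into $\frac12(\lambda_A+\lambda'_A)$.
\end{Lemma}

\begin{proof}
In $G_n$, choose a uniform admissible $Q$ respecting the classes. The number $q$ of choices is determined by $(\cE,\Sigma,X)$. Independently, put each edge whose ends both have degree at most $M$ into a set $S$ with probability $M^{-2}$. Cut $S$, and swap along each resulting trail with probability $1/2$. This gives $\tau,\tau'\in\Omega_S$. We will let $M\to\infty$ slowly, so that $H(S)+\EE|S|=o(N)$.

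\emph{Step 1: the local limit is the operation in the statement.} We must exclude that two different trails of $G$ receive the same coin because they join up far away in $G_n$. Fix $M$. Consider ordered pairs $(e,e')$ of distinct edges inside a common window of $\mathcal W_M$. Call the pair \emph{linked} if, following $Q$ in the direction of $\sigma$, one gets from $e$ to $e'$ along a segment that has at least $k$ vertices and no edge of $S$ in its interior.

Divide the pairs into $O_M(1)$ families of disjoint pairs, and fix one family. Let $D'$ be the graph $D$, directed by $\sigma$, with each vertex split into its classes. For each pair of the family with both edges in $D\cap S$, interchange the heads of the two edges. Then $Q$ is a uniform compatible pairing of the resulting Eulerian multigraph.

A linked pair has both edges in $S$ with probability $M^{-4}$, and its segment then becomes a closed trail. All edges of this trail but one belong to the simple graph $D'$. So if it passes $j$ times through a vertex, it has at least $2j-1$ vertices, and hence it is thin. By Lemmas~\ref{lem:cycles} and~\ref{lem:few}, the expected number of linked pairs is $O_M\big(N(2+\ln k)/k\big)$.

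Letting $n\to\infty$ and then $k\to\infty$, we may therefore ignore all connections by segments with at least $k$ vertices. The other connections are determined locally. As $M\to\infty$, the probability of a cut near the root, or on a given finite segment in $G$, tends to $0$. So, for $M\to\infty$ slowly, the conditional law of $(\tau,\tau',Q)$ given $\cE$ converges, jointly with the other marks, to the law obtained by swapping in $G$.

\emph{Step 2: no entropy is lost.} Given $(\cE,\Sigma,X,S,Q)$, the pair $(\tau,\tau')$ is uniform on the set of all ways of directing the trails, and $(\sigma,\sigma')$ takes its values in this set. Hence
$$H(\tau,\tau',X,S,Q\mid\cE)\ge H(\sigma,\sigma',X,S,Q\mid\cE)\ge2\ln\ee(G_n)+\EE\ln q-o(N).$$
The left side is at most
$$H(\tau\mid\cE)+H(\tau'\mid\cE)-I(\tau;\tau'\mid\cE)+H(X,S)+H(Q\mid\cE,\tau,\tau',X).$$
By \eqref{eq:double}, each of the first two terms is at most $\ln\ee(G_n)+o(N)$. The last term is at most $\EE\ln q$. It follows that
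$$I(\tau;\tau'\mid\cE)=o(N),\qquad H(Q\mid\cE,\tau,\tau',X)=\EE\ln q-o(N).$$
By (S), in the limit $Q$ is uniform among the class-respecting admissible matchings given $(\tau,\tau')$.

\emph{Step 3: the swapped pair is a mixture of products.} Apply Lemma~\ref{lem:pure} to $\tau$. Take the resulting $W$ to be conditionally independent of everything else given $(\cE,\tau)$. Then
$$I(\tau;\tau'\mid\cE,W)=o(N),\qquad I(\sigma,\sigma';W\mid\cE)=o(N).$$
Let $\rho,\rho'$ be the limits of the conditional laws of $\tau,\tau'$ given $(\cE,W)$. They are supported on Eulerian orientations. By the first estimate and purity of $\tau$, the conditional law of $(\tau,\tau')$ converges to $\rho\otimes\rho'$. By the second estimate and purity of $(\sigma,\sigma')$, conditioning on $W$ does not change the limiting law of $\Sigma=\tau+\tau'$. Thus $\rho*\rho'=\nu*\nu'$.

By Lemma~\ref{lem:factor}, $\rho_A\otimes\rho'_A$ is $\nu_A\otimes\nu'_A$ or $\nu'_A\otimes\nu_A$ for each block $A$. So the law of $(\tau_A,\tau'_A)$ given $(G,\nu,\nu')$ is a mixture of these two. The weights can be taken equal, since this law is invariant under exchanging $\tau$ and $\tau'$. Step 2 identifies the law of $Q_A$.
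\end{proof}

\begin{Lemma}\label{lem:one}
Almost surely, for every active block $A$ there is a canonical choice of an infinite trail $\gamma^*$ of $Q_A$ such that swapping along $\gamma^*$ alone turns $\lambda_A$ into $\lambda'_A$.
\end{Lemma}

\begin{proof}
There are a finite $F\subseteq A$, an edge $e\in F$ and a function $f$ with $\EE[(\sigma_e-\sigma'_e)f(\Sigma_F)]=1$. Otherwise, taking $f=\exp\langle t,\Sigma_F\rangle$ shows that the logarithms of the Laplace transforms of $\nu_F$ and $\nu'_F$ have equal gradients. This would give $\nu_A=\nu'_A$.

By Lemma~\ref{lem:infinite} and (R), there are infinitely many distinct such edges $e_i\in A$, with uniformly bounded functions $f_i$ of $\Sigma_A$ that depend on windows of bounded size. By \eqref{eq:lln}, after passing to a subsequence,
$$Y=\lim_{k\to\infty}\frac1k\sum_{i\le k}(\sigma_{e_i}-\sigma'_{e_i})f_i(\Sigma_A)$$
equals $1$ almost surely under $\lambda_A$, and $-1$ under $\lambda'_A$.

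Work under $\lambda=\frac12(\lambda_A+\lambda'_A)$, and condition on $(\Sigma_A,Q_A)$. By Lemma~\ref{lem:swap}, the directions $\xi_\gamma$ of the trails are independent uniform signs. The averages above are uniformly bounded linear forms in these signs. They converge in $L^2$, so $Y=\sum_\gamma a_\gamma\xi_\gamma$, with $a_\gamma=0$ for finite trails. Since $Y^2=1$, exactly one coefficient is non-zero. Let $\gamma^*$ be its trail.

Swapping along $\gamma^*$ preserves $\lambda$ and negates $Y$, so it sends $\lambda_A$ to $\lambda'_A$. The choice is canonical because $1+Y$ is the density of $\lambda_A$ with respect to $\lambda$.
\end{proof}

\subsection{Completing the proof}
The last lemma says that swapping along a segment with prescribed ends cannot produce an atypical pairing.

\begin{Lemma}\label{lem:dom}
Let $a,b$ be distinct edges of $G$, and let $\mathcal T$ be an event depending on the pairings at finitely many vertices. On the event $\mathcal G$ that $a$ and $b$ lie on the same infinite trail of $Q$, swap along the segment between their midpoints, obtaining $(\tau,\tau')$. Let $\tilde P$ be a uniform pairing compatible with $\tau$. Then $\PP(\mathcal G,\,\tilde P\in\mathcal T)\le64\,\nu^P(\mathcal T)$.
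\end{Lemma}

\begin{proof}
Let $\Lambda$ be a finite set containing the ends of $a$ and $b$ and the vertices on which $\mathcal T$ depends. Let $\mathcal G_\Lambda$ be the event that $\sigma,\sigma'$ have equal sums on all classes at $\Lambda$, and that exactly one segment of $Q$ within $\Lambda$ joins the two midpoints. It suffices to prove the bound for $\mathcal G_\Lambda$ and then let $\Lambda$ exhaust $G$.

Replace $\nu\otimes\nu'$ by $\nu^\sym\otimes(\nu')^\sym$, at the cost of a factor $4$. Give each orientation a uniform compatible pairing, and condition on both pairings outside $\Lambda$. By Lemma~\ref{lem:gibbs}, $\sigma_\Lambda$ and $\sigma'_\Lambda$ are independent and uniform on sets $\Omega=\Omega_S(\Gamma)$ and $\Omega'=\Omega_{S'}(\Gamma')$. Let $\Omega_*$ and $\Omega'_*$ be the corresponding sets when $a$ and $b$ are also cut.

On $\mathcal G_\Lambda$, the map $(\sigma_\Lambda,\sigma'_\Lambda,Q_\Lambda)\mapsto(\tau_\Lambda,\tau'_\Lambda,Q_\Lambda)$ is injective. It preserves the number of choices for $Q_\Lambda$, and $(\tau_\Lambda,\tau'_\Lambda)\in\Omega_*\times\Omega'_*$. So the conditional probability in question is at most
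$$\frac{|\Omega'_*|}{|\Omega'|}\cdot\frac1{|\Omega|}\sum_{\tau\in\Omega_*}\PP(\tilde P\in\mathcal T\mid\tau)\le4\cdot4\,\pi_S(\mathcal T).$$
Here $\pi_S$ is taken in $\Gamma$, and we used that two cuts at most quadruple the number of configurations compatible with each pairing. The average of $\pi_S(\mathcal T)$ over the outside pairings is $\nu^P(\mathcal T)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:goal}]
Let $A$ be an active block, and put $\tilde\nu=\nu'_A\otimes\nu_{A^c}$. By Lemma~\ref{lem:one}, swapping along all of $\gamma^*$ turns $\sigma$ into a sample $\tilde\sigma$ of $\tilde\nu$. We claim that $\tilde\nu^P=\nu^P$.

Suppose not. The two laws differ on some window, which we may enlarge to contain an edge of $A$. Both laws are mixing, so by (R) and (T) they are mutually singular. Choose $e\in A$ and $p>0$ with $\PP(e\in\gamma^*)\ge p$, and fix $0<\eta<p^3/400$. Write $B_r(e)$ for the union of the $r$-balls around the ends of $e$. For suitable $r<R$, the edge $e$ has the following properties.
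\begin{enumerate}
\item $\PP(e\in\gamma^*)\ge p$.
\item Some event $\mathcal T$ depending on the pairings in $B_r(e)$ has $\nu^P(\mathcal T)<\eta$ and $\tilde\nu^P(\mathcal T)>1-\eta$.
\item With probability more than $1-\eta$, the smallest segment of $\gamma^*$ containing all its half-edges at $B_r(e)$ stays in $B_R(e)$.
\end{enumerate}
By (R), infinitely many edges of $A$ have these properties. Take $k$ of them, at mutual distances greater than $R$. If $k$ is large, then by convexity some three of them all lie on $\gamma^*$ with probability at least $p^3/2$. Name these $a,e,b$ so that $e$ lies between $a$ and $b$ on $\gamma^*$ with probability at least $p^3/6$.

When this happens and the event in (3) holds for $e$, swapping between $a$ and $b$ gives a configuration equal to $\tilde\sigma$ on $B_r(e)$. So (2) and Lemma~\ref{lem:dom} give $p^3/6-2\eta\le64\eta$. This contradicts the choice of $\eta$ and proves the claim.

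By Lemma~\ref{lem:moments}, $\nu'_A\otimes\nu_{A^c}$ and $\nu_A\otimes\nu_{A^c}$ have the same even moments. In particular $\nu_A$ and $\nu'_A$ do, so they differ in an odd moment. Multiplying the corresponding monomial by odd monomials on $A^c$ shows that all odd moments of $\nu_{A^c}$ vanish. By symmetry, so do those of $\nu'_{A^c}$.

A second active block would also have an odd moment in which $\nu$ and $\nu'$ differ, so there is none. Hence either there is no active block and $\nu'=\nu$, or there is exactly one and $\nu'=\tilde\nu$. In both cases the even moments agree. This proves \eqref{eq:goal}, and with it Proposition~\ref{prop} and Theorem~\ref{th:main}.
\end{proof}

\section{Concluding remarks}

\subsection{Large girth graphs}
If $L$ is supported on trees, there are no finite closed trails. Lemma~\ref{lem:gibbs} then identifies the limit. One chooses independent uniform pairings at the vertices, and directs the resulting infinite paths by independent fair coins.

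\subsection{Concentration}
Let $f$ be a bounded function of oriented $r$-balls that is invariant under reversing all edges. Let $(G_n)_n$ be convergent with $v(G_n)\to\infty$. Under $\mu_{G_n}$, the average of $f$ over the vertices deviates from its mean by a fixed amount only with probability exponentially small in $v(G_n)$. Otherwise, conditioning on the upper or lower deviation along a subsequence would give an optimal sequence contradicting Proposition~\ref{prop}. Long cycles show that the symmetrization in that proposition is necessary.

\subsection{Rates, and perfect matchings}
We do not know whether the error in \eqref{eq:b} can be reduced to $O(v(G)/r)$. Our proof of Theorem~\ref{th:main} uses compactness and gives no rate.

Both theorems rest on \eqref{eq:double}: a defect changes the count by a bounded factor. Perfect matchings have no such bound, and their entropy need not converge even for regular bipartite graphs \cite{ACFK}.

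\end{document}
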